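# The Cohomology of the Mixed-Dimensional de Rham Complex in Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mixed-dimensional de Rham complex couples differential forms on a hierarchy of manifolds that partition a domain $Y\subset\mathbb R^n$. Boon, Nordbotten and Vatne identified its cohomology with that of $Y$ for $n\le3$, and expected the same for all $n$. We show, for geometries with a bi-Lipschitz triangulation, that the identification holds for $n\le4$. It fails for every $n\ge5$, even for a convex polytope partitioned into convex polytopes. For $L^p$ coefficients, the sharp condition is $n\le p\lceil p/(p-1)\rceil$.

In every dimension, we compute the cohomology by an explicit finite-dimensional complex. The expected answer is recovered for simplicial meshes, for partitions transversal to the boundary, and whenever traces are also controlled on the exterior boundary.

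**Keywords:** mixed-dimensional geometry, de Rham theorem, $L^p$ cohomology.

## 1 Introduction

Models of fractured and composite materials couple differential equations on manifolds of consecutive dimensions. Boon, Nordbotten and Vatne [4] organized such models into a cochain complex $(H\mathfrak L^\bullet,\mathfrak d)$, whose differential combines the exterior derivative with jumps of traces. Its cohomology is the kernel of the associated Hodge-Laplacian. Their Theorem 3.3 identifies it with the cohomology of the domain for $n\le3$, and they remark that they expect this restriction to be unnecessary.

In this paper we determine when the identification holds. The difficulty lies at the exterior boundary, where the forms of [4] have no prescribed trace regularity. At a point where a cell touches this boundary, a closed form can be square integrable while each of its potentials has a non-square-integrable trace on a face of low dimension.

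The complex has since been used for preconditioning [6] and compared with the Čech–de Rham complex [10, 11]. The recent paper [11] still relies on the result for $n\le3$ and records the general case as postulated. For piecewise polynomial forms on simplicial meshes, the corresponding theory in all dimensions is due to Licht [12].

Our methods come from singular spaces. The computation of $L^p$ cohomology of a cone by radial integration and truncation is due to Cheeger [8] and Youssin [15]. Finite complexes of forms with poles were introduced by Brasselet, Goresky and MacPherson [5] (see also [3]), and our finite model is a variant of the blown-up cochains of Chataur, Saralegi-Aranguren and Tanré [7]. What is different here is that integrability is required on faces of all dimensions at once, so the degree of truncation changes from face to face.

Our contributions are the following, for $1<p<\infty$ and under the regularity assumption of Definition 2.2.

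1. An explicit finite complex that computes the cohomology for every $n$ (Theorem 3.4).
2. The de Rham theorem for $n\le p\lceil p/(p-1)\rceil$, that is, $n\le4$ when $p=2$, and for all $n$ under a local condition at the boundary (Theorem 3.5).
3. The de Rham theorem for all $n$ when exterior traces are controlled or vanish (Theorem 3.6).
4. A counterexample in every remaining dimension (Theorem 3.7), which disproves the expectation of [4].

## 2 Background and notation

All coefficients are real, and $\mathcal H^k$ denotes the cohomology of a complex. We fix $1<p<\infty$ and set
$$p'=\frac p{p-1},\qquad n_p=p\lceil p'\rceil .$$
Thus $n_p\ge pp'\ge4$ and $n_2=4$. A simplicial complex is identified with its piecewise Euclidean polyhedron, and $\sigma<\rho$ means that the simplex $\sigma$ is a proper subsimplex of $\rho$.

### 2.1 Geometric setting

**Definition 2.1.** A *face complex* is a finite simplicial complex $K$ with a subcomplex $D$, the *exterior part*, and a family of subcomplexes, the *faces*. Each face $F$ is an oriented combinatorial manifold, possibly with boundary. The interiors $F^\circ$ partition $K\setminus D$, and each $\partial F\setminus D$ is a union of such interiors. The *facets* of $F$ are the faces of dimension $\dim F-1$ in $\partial F$.

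The link $L$ of a simplex $\sigma$ is again a face complex. Its exterior part is $D_L=\operatorname{lk}(\sigma,D)$, and its faces are the nonempty links $\operatorname{lk}(\sigma,F)$ with $F\supset\sigma$. Such a link is a sphere if $\sigma^\circ\subset F^\circ$, and a ball otherwise. Every point of $\sigma^\circ$ has arbitrarily small neighborhoods that are bi-Lipschitz, respecting faces, to $Q\times cL$. Here $Q$ is an open cube and $cL$ is the open cone, whose apex is exterior precisely when $\sigma\in D$.

As in [4], let $Y\subset\mathbb R^n$ be a bounded domain, with $\partial Y$ the disjoint union of $\partial_NY$ and $\partial_DY$. The set $Y_N=Y\cup\partial_NY$ is partitioned into finitely many connected oriented manifolds $\Omega_i$ of dimension $d_i$. Each has a reference domain $X_i$ and a map $\phi_i:\overline X_i\to\overline\Omega_i$ that takes $X_i$ homeomorphically onto $\Omega_i$. A *conforming forest* covers the part of each $\partial X_i$ not mapped to $\partial_DY$ by copies of the other reference domains. The forest is *open* if $\partial_DY=\partial Y$ and *closed* if $\partial_DY=\emptyset$.

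**Definition 2.2.** A conforming forest is *tame* if the following hold.

1. $\overline Y$ has a triangulation $T$ in which $\partial_DY$ is a subcomplex $T_D$.
2. Each $\overline X_i$ is identified, by a bi-Lipschitz map, with a combinatorial manifold $K_i$. The map $\phi_i:K_i\to T$ is simplicial and injective on each simplex.
3. $K_i$ is a face complex with exterior part $D_i=\phi_i^{-1}(T_D)$. Its faces are the nodes of the forest: $K_i$ itself, and the images of simplicial embeddings $\psi:K_l\to\partial K_i$ that satisfy $\phi_i\psi=\phi_l$ and carry faces onto faces.

Tameness is assumed throughout. It holds for conforming partitions into convex polytopes and their bi-Lipschitz images, and it allows slits and non-contractible cells. In [4] the regularity of the reference domains is left implicit, and results for Lipschitz domains are used. After one barycentric subdivision, we may assume that $T_D$ is a full subcomplex.

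**Definition 2.3.** A point of $D_i$ is a *corner point* if a neighborhood of it is bi-Lipschitz to $Z\times[0,1)^c$, with the point in $Z\times\{0\}$, in the following way. The set $Z$ is open in a face complex with empty exterior part. The set $D_i$ corresponds to $Z\times E$, where $E$ is a union of closed coordinate faces of $[0,1)^c$. The faces correspond to products of faces of $Z$ with coordinate faces not contained in $E$.

All exterior points of a simplicial or box mesh are corner points. So are the points near which the partition is a product with a direction transversal to $\partial_DY$.

### 2.2 Forms with integrable traces

Let $U$ be open in a face complex. We define $W^k(U)$ as the space of families $a=(a_F)$ of $k$-forms such that $a_F$ and $\mathrm da_F$ are in $L^p(U\cap F^\circ)$ and
$$\int_F \mathrm da_F\wedge\zeta+(-1)^k a_F\wedge\mathrm d\zeta=\int_{\partial F}a_{\partial F}\wedge\zeta \tag{2.1}$$
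for every face $F$. Here $a_{\partial F}$ equals $a_G$ on each facet $G$. The test forms are $\zeta=f_0\,\mathrm df_1\wedge\dots\wedge\mathrm df_l$, with Lipschitz $f_j$ and with $f_0$ compactly supported in $(U\cap F)\setminus D$. The space depends only on $U\setminus D$. We use three facts.

* Condition (2.1) is local, bi-Lipschitz invariant and stable under Lipschitz multipliers. In a chart it suffices to use smooth test forms, because Jacobian minors converge weak-$*$ under uniform convergence with bounded gradients.
* When (2.1) is summed over the facets of $F$, the boundary terms cancel in pairs. Hence $a_{\partial F}$ has weak derivative $(\mathrm da)_{\partial F}$ on $(U\cap\partial F)\setminus D$. Testing (2.1) with $\mathrm d\zeta$ now gives $\mathrm da\in W^{k+1}(U)$, so $W(U)$ is a complex.
* For $p=2$, it suffices to test away from the codimension-two skeleton of $F$, since logarithmic cutoffs of this skeleton have gradients tending to zero in $L^2$. Thus (2.1) says exactly that $\operatorname{Tr}a_F=a_G$ on each open facet.

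We equip $W(U)$ with the seminorms
$$\|a\|_d^p=\sum_{\dim F\le d}\|a_F\|_{L^p}^p .$$
A linear map is *filtered* if it is bounded for each of these seminorms. An *equivalence* is a filtered cochain map with a filtered homotopy inverse and filtered homotopies. When a space is compared with a product or a cone over it, the index $d$ is shifted accordingly.

For an open set $Z$ as above and an open interval $J$, write forms on $Z\times J$ as $a=\alpha+\mathrm dt\wedge\beta$, and put $\alpha[\varphi]=\int_J\varphi\alpha\,\mathrm dt$. Sums of products are dense among smooth test forms. Therefore an $L^p$ family $a$ lies in $W(Z\times J)$, with $\mathrm da=\alpha'+\mathrm dt\wedge\beta'$ in $L^p$, if and only if for all $\varphi\in C_c^\infty(J)$
$$\alpha[\varphi],\beta[\varphi]\in W(Z),\qquad \mathrm d\alpha[\varphi]=\alpha'[\varphi],\qquad \mathrm d\beta[\varphi]=-\alpha[\dot\varphi]-\beta'[\varphi]. \tag{2.2}$$

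**Lemma 2.4.** Let $\pi$ denote the projection onto $Z$.

(a) $\pi^*:W(Z)\to W(Z\times(0,1))$ is an equivalence.

(b) Let $Z_0\subset Z$ be open, and add $Z_0\times\{0\}$ to the cylinder, with the faces of $Z_0$ as additional faces. Then $\pi^*$ still induces an isomorphism in cohomology.

(c) If $Z_0=Z$, then $h_0a=\int_0^t\beta$ lies in $W$ and vanishes on the bottom, and $\mathrm dh_0a+h_0\mathrm da=a-\pi^*a_0$, where $a_0$ is the bottom part of $a$.

*Proof.* Choose $\varphi\in C_c^\infty(J)$ with integral one, and set
$$ha(t)=\int_J\varphi(s)\int_s^t\beta(u)\,\mathrm du\,\mathrm ds .$$
For $\varphi_1\in C_c^\infty(J)$ we have $(ha)[\varphi_1]=\beta[\varphi_2]$, where $\varphi_2\in C_c^\infty(J)$ satisfies $\dot\varphi_2=(\int\varphi_1)\varphi-\varphi_1$. Hence (2.2) gives $ha\in W$ and
$$\mathrm dha+h\,\mathrm da=a-\pi^*\alpha[\varphi].$$
The operators act face by face, which proves (a).

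A family belongs to $W(Z_0\times[0,1))$ if and only if $a_0\in W(Z_0)$ and its extension by $\pi^*a_0$ belongs to $W(Z_0\times(-1,1))$. Indeed, the bottom terms in (2.1) for the two halves are opposite. For such an extension, $ha$ is independent of $t<0$, so it is again such an extension. Taking $\varphi$ supported in $(0,1)$ gives (b), by locality. Taking $\varphi$ supported in $(-1,0)$ gives (c). ∎

**Lemma 2.5.** If $\sigma\notin D$ and $U=Q\times cL$, then the inclusion of constants $\mathbb R\subset W(U)$ is an equivalence. The homotopy can be chosen so that $(ha)_F$ depends only on the components of $a$ on faces contained in $F$.

*Proof.* Let $F_0$ be the face with $\sigma^\circ\subset F_0^\circ$. Then $U\cap F_0$ is bi-Lipschitz to an open cube. Repeated use of Lemma 2.4(a) gives $(ha)_{F_0}$ with $\mathrm dh+h\mathrm d=1-P$. Here $Pa$ is an average of $a_{F_0}$ in degree zero, and $Pa=0$ in other degrees.

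For every other face meeting $U$, the pair $(U\cap F,U\cap\partial F)$ is bi-Lipschitz to $(\Pi\times[0,1),\Pi\times\{0\})$, with $\Pi$ an open cube. By induction on the dimension, define
$$(ha)_F=h_0a_F+\pi^*(ha)_{\partial F}.$$
The form $(ha)_{\partial F}$ is weakly differentiable on $\Pi$, by the cancellation noted above. By Lemma 2.4(c), $(ha)_F$ satisfies (2.1), and
$$(\mathrm dha+h\,\mathrm da)_F=a_F-\pi^*a_{\partial F}+\pi^*(a_{\partial F}-Pa)=a_F-Pa .$$
The required bounds follow in the same induction. ∎

## 3 Differential forms and their cohomology

### 3.1 The mixed-dimensional complexes

We set $H_p\mathfrak L^k=\prod_iW^{k-n+d_i}(K_i)$ and
$$(\mathfrak{da})^i=\mathrm da^i+(-1)^{n-k}\sum_{\psi:K_i\to K_l}\varepsilon(\psi)\,\psi^*a^l. \tag{3.1}$$
The sum runs over the embeddings of $K_i$ as a facet, and $\varepsilon(\psi)=\pm1$ compares its orientation with the boundary orientation. A face of codimension two lies on two facets with opposite signs, so $\mathfrak d^2=0$. For $p=2$ this is the complex $H\mathfrak L^\bullet$ of [4, Sect. 3.3], in its characterization by recursive traces. We keep all orientation signs in (3.1), so that traces are plain pullbacks.

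Two variants are useful. Declaring the simplices of $D_i$ to be additional faces gives a face complex with empty exterior part. With (3.1) unchanged, this defines $\overline H_p\mathfrak L$, in which exterior traces are also integrable. Its subcomplex of forms vanishing on these new faces is denoted $\mathring H_p\mathfrak L$. By the third fact in Section 2.2, $\mathring H_2\mathfrak L$ is the complex with boundary conditions in [4].

Replacing $W(K_i)$ by the simplicial cochains $C^\bullet(K_i)$ or $C^\bullet(K_i,D_i)$ defines complexes $\mathfrak C$ and $\mathring{\mathfrak C}$. Whitney forms [14] embed $\mathfrak C$ in $H_p\mathfrak L$ and in $\overline H_p\mathfrak L$, and $\mathring{\mathfrak C}$ in $\mathring H_p\mathfrak L$.

Each of these complexes is filtered by the subcomplexes with $d_i\le d$, and the jump term vanishes on the successive quotients. The five lemma therefore gives the following *assembly principle*: inclusions that are compatible with the $\psi^*$ and induce cohomology isomorphisms for every $K_i$ also do so for the mixed-dimensional complexes.

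**Lemma 3.1.** $\mathcal H^k(\mathfrak C)\cong H_{n-k}(\overline Y,\partial_DY)$ and $\mathcal H^k(\mathring{\mathfrak C})\cong H_{n-k}(Y_N)$.

*Proof.* See Appendix B. ∎

For open forests these groups are $H^k(Y)$ and $H^k_c(Y)$, by Lefschetz and Poincaré duality [13]. The statement of [4, Theorem 3.3] must be read for open forests: on a closed forest the constants are not closed, because they jump at $\partial_NY$.

### 3.2 A finite model

Let $K$ be a face complex, and let $\lambda_\sigma$, for $\sigma\in K$, be the barycentric coordinates of its barycentric subdivision. At each point, the simplices with $\lambda_\sigma>0$ form a chain. Put
$$r_\sigma=\frac{\sum_{\rho>\sigma}\lambda_\rho}{\sum_{\rho\ge\sigma}\lambda_\rho}\quad\text{where }\lambda_\sigma>0,\qquad r_\sigma=1\quad\text{elsewhere}.$$
Fix a smooth function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,1]$, and let $\chi_\sigma=\chi(r_\sigma)$.

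For a subcomplex $E$, the *generators* are the nonzero forms
$$\omega=\chi_\rho\bigwedge_{\sigma<\rho}\theta_\sigma,\qquad \rho\notin E,\qquad
\theta_\sigma\in\begin{cases}\{1-\chi_\sigma,\ \mathrm d\chi_\sigma,\ \chi_\sigma\},&\sigma\in E,\\ \{1-\chi_\sigma,\ \mathrm d\chi_\sigma\},&\sigma\notin E.\end{cases}$$
Such a product is nonzero precisely when the $\sigma$ with $\theta_\sigma\ne1-\chi_\sigma$ form a chain. We denote the span of the generators by $B(K,E)$, and define
$$N(K)=B(K,D)\cap W(K).$$

For $E=D$, let $d(\rho)$ be the dimension of the face whose interior contains $\rho^\circ$. Let $j_\sigma$ be the number of factors $\mathrm d\chi_{\sigma'}$ with $\sigma'>\sigma$. We call a generator *admissible* if
$$p\,j_\sigma<d(\rho)-\dim\sigma\qquad\text{whenever }\sigma<\rho\text{ and }\theta_\sigma=\chi_\sigma. \tag{3.2}$$

**Lemma 3.2.** $B(K,E)$ is a complex of piecewise smooth forms on $K\setminus E$ that contains the constants. Moreover, $N(K)$ consists of those $a$ for which both $a$ and $\mathrm da$ are combinations of admissible generators.

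*Proof.* Let $x\in\rho_0^\circ$ with $\rho_0\notin E$. Near $x$ we have $\lambda_{\rho_0}>0$ and $\chi_{\rho_0}=1$, so only generators with $\rho\le\rho_0$ are nonzero there. These involve only the $r_\sigma$ with $\sigma\le\rho_0$, which are continuous and piecewise smooth near $x$.

Along a chain ending in $\rho_0$ we have $\sum_l\chi_{\rho_l}\prod_{l'<l}(1-\chi_{\rho_{l'}})=1$. This identity shows that $1\in B(K,E)$, and that
$$\mathrm d\chi_\rho=\mathrm d\chi_\rho\sum_{\rho'>\rho}\chi_{\rho'}\prod_{\sigma<\rho',\ \sigma\not\le\rho}(1-\chi_\sigma).$$
Hence $B(K,E)$ is closed under $\mathrm d$. Piecewise smooth forms satisfy (2.1), so only integrability remains to be examined.

Consider a maximal chain $\sigma_0<\dots<\sigma_d$ in a face of dimension $d$. On the corresponding barycentric simplex, the $r_l=r_{\sigma_l}$ with $l<d$ are coordinates in $(0,1)^d$, and the metric is equivalent to $\sum_l(r_0\cdots r_{l-1})^2\mathrm dr_l^2$. The $p$-th power of the norm of $f\bigwedge_{l\in A}\mathrm dr_l$ is thus comparable to
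$$\int|f|^p\prod_l r_l^{\,d-l-1-pj_l}\,\mathrm dr,\qquad j_l=\#\{l'\in A:l'>l\}.$$
A generator is nonzero only on faces of dimension at least $d(\rho)$. So admissible generators are in $L^p$.

Conversely, fix $A$. Any two generators with this set $A$ that are nonzero on the simplex differ in some variable by a factor $\chi$ against a factor $1-\chi$. Evaluating the variables outside $A$ at $0$ or $1$ shows that they are linearly independent.

Suppose a generator violating (3.2) at $\sigma$ occurs in $a$. Choose the maximal chain through its chain of simplices, in the face of dimension $d(\rho)$, and let $\sigma=\sigma_l$. On $r_l<\frac12$, the $A$-component of $a$ is nonzero and independent of $r_l$. The integral above then diverges. ∎

Thus $N(K)$ is determined by the combinatorics of $K$ and the inequalities (3.2). For a link $L$, we define the truncation
$$\tau N^j(L)=\bigl\{a\in N^j(L):\ a_F=0\text{ if }\dim F+1\le pj,\quad \mathrm da_F=0\text{ if }\dim F+1\le p(j+1)\bigr\}.$$
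These are the elements of $N(L)$ whose radially constant extension lies in $W(cL)$, when the apex is exterior.

**Proposition 3.3.** For every face complex, $N(K)\subset W(K)$ is an equivalence. If $L$ is the link of $\sigma\in D$, then $\tau N(L)\subset W(cL)$ is an equivalence.

*Proof.* See Appendix A. ∎

**Theorem 3.4.** For every $n$, the finite-dimensional space $\mathfrak N^k=\prod_iN^{k-n+d_i}(K_i)$ defines a subcomplex of $H_p\mathfrak L^\bullet$, and the inclusion induces an isomorphism in cohomology.

*Proof.* The pullback of a generator to a face is a generator or zero. So $\mathfrak N$ is a subcomplex, and the assembly principle applies by Proposition 3.3. ∎

### 3.3 De Rham theorems

**Theorem 3.5.** Suppose that for each $i$, either $d_i\le n_p$ or every point of $D_i$ is a corner point. Then the Whitney forms induce an isomorphism
$$\mathcal H^k(H_p\mathfrak L)\cong H_{n-k}(\overline Y,\partial_DY),$$
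which is $H^k(Y)$ for an open forest. In particular, this holds for all forests if $n\le n_p$. It holds for every $n$ for closed forests, for simplicial and box meshes, and for partitions transversal to the boundary.

*Proof.* Say that a face complex $K$ has the *Poincaré property* if each point has arbitrarily small neighborhoods $U$ for which $\mathbb R\subset W(U)$ induces an isomorphism in cohomology. In that case, the forms that are locally in $W$ give a fine resolution of the constant sheaf on $K$. So do the piecewise smooth forms, whose cohomology is computed by Whitney forms. Hence $C^\bullet(K)\to W(K)$ induces an isomorphism.

By the assembly principle and Lemma 3.1, it suffices to verify this property for each $K_i$. Lemma 2.5 settles the points outside $D_i$.

At a corner point, we remove the factors $[0,1)$ one at a time. For the last factor, Lemma 2.4(b) applies with base $Z\times\{x':(x',\frac12)\notin E\}$ and bottom $Z\times\{x':(x',0)\notin E\}$. After $c$ steps only $Z$ remains, and Lemma 2.5 applies to small neighborhoods in $Z$.

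Finally, we show by induction on the dimension that $K$ has the Poincaré property whenever $K$ is itself a face and $\dim K\le n_p$. Let $\sigma\in D$. Its link $L$ is a ball and is a face of itself. By induction and Proposition 3.3, the cohomology of $N(L)$ consists of the constants. By Lemma 2.4(a) and Proposition 3.3, we need the same for $\tau N(L)$.

Degree zero is clear. Let $a\in\tau N^j(L)$ be closed, with $j\ge1$.

* If $j\ge p'$, then every face of $L$ satisfies $\dim F+1\le n_p\le pj$. Hence $a=0$.
* If $j<p'$, write $a=\mathrm db$ with $b\in N^{j-1}(L)$. Now $p(j-1)<j$. A face with $\dim F+1\le p(j-1)$ therefore has $\dim F<j-1$, and $b$ vanishes on it for reasons of degree. Hence $b\in\tau N(L)$. ∎

**Theorem 3.6.** For every $n$ and every forest,
$$\mathcal H^k(\overline H_p\mathfrak L)\cong H_{n-k}(\overline Y,\partial_DY),\qquad \mathcal H^k(\mathring H_p\mathfrak L)\cong H_{n-k}(Y_N).$$

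*Proof.* The face complexes defining $\overline H_p\mathfrak L$ have empty exterior part, so Lemma 2.5 gives the Poincaré property everywhere. The first claim follows as above.

At a point of $D_i$, the homotopy of Lemma 2.5 preserves the forms vanishing on $D_i$, and $P$ annihilates them. These forms therefore give a fine resolution of the constant sheaf of $K_i\setminus D_i$, extended by zero. The same is true of the piecewise smooth forms vanishing on $D_i$, whose cohomology is that of $C^\bullet(K_i,D_i)$. The assembly principle and Lemma 3.1 give the second claim. ∎

### 3.4 Sharpness

**Theorem 3.7.** Let $n>n_p$ and $q=\lceil p'\rceil$. There is an open forest, which partitions a convex polytope $Y\subset\mathbb R^n$ into convex polytopes, such that $\mathcal H^q(H_p\mathfrak L)\ne0$. In particular, for every $n\ge5$ there is such a partition with $\mathcal H^2(H\mathfrak L)\ne0$, although $Y$ is contractible.

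*Proof.* Put $m=n-1-q$. Since $n>pq\ge q+p$, we have $m\ge1$. Use coordinates $(t,x,y)\in\mathbb R\times\mathbb R^q\times\mathbb R^m$, and let $\xi=x/t$ and $\eta=y/t$. Consider the pyramids
$$Y=\{0<t<1,\ |\xi|_\infty<2,\ |\eta|_\infty<1\},\qquad X=\{0<t<1,\ |\xi|_\infty<1,\ |\eta|_\infty<1\}.$$

Let $S=[-1,1]^q$. Partition $\{1\le|\xi|_\infty<2\}$ into the relatively open proper faces $e$ of $S$ and the sets $\{s\xi:\xi\in e,\ 1<s<2\}$. Partition $(-1,1)^m$ into $3^m$ boxes $C$ according to the signs of the coordinates. The cells are $X$ and the sets
$$[e',C]=\{0<t<1,\ \xi\in e',\ \eta\in C\},$$
where $e'$ belongs to the first partition. They are relatively open convex polytopes, and the boundary in $Y$ of each is a union of cells. This gives a tame open forest. The proper faces of $\overline X$ are the closures of the $[e,C]$.

*A closed form.* Let
$$a=\mathrm d\xi_1\wedge\dots\wedge\mathrm d\xi_q\quad\text{on }X .$$
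It is closed and smooth away from the apex. Its trace on each $[e,C]$ vanishes, because some $\xi_l$ is constant there. Since $|a|\lesssim t^{-q}$ and $n>pq$, it is in $L^p(X)$. Setting all other components to zero gives $\mathfrak a\in H_p\mathfrak L^q$ with $\mathfrak{da}=0$.

*The periods of a potential.* Suppose that $\mathfrak a$ is exact. A cell of top dimension receives no jump term, so there is $b\in W^{q-1}(\overline X)$ with $\mathrm db=a$ on $X$ and $\mathrm db=0$ on the proper faces. We work in the coordinates $(t,\xi,\eta)$. Fix $\varphi\in C_c^\infty(0,1)$, and for almost every $\eta\in C$ put
$$u_C(\eta)=\int_{(0,1)\times\partial S\times\{\eta\}}\varphi(t)\,\mathrm dt\wedge b .$$
This uses the components of $b$ on the faces $[e,C]$, with $e$ a facet of $S$.

If $\dim C=m$, apply (2.1) on $X$ with the closed test form $\varphi\,\mathrm dt\wedge f(\eta)\,\mathrm d\eta_1\wedge\dots\wedge\mathrm d\eta_m$, where $f\in C_c^\infty(C)$. This gives
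$$u_C=\pm2^q\int\varphi\quad\text{almost everywhere}. \tag{3.3}$$

Next, let the box $C'$ be a facet of $C$. Let $\zeta(\eta)$ be a smooth form of degree $\dim C-1$ with compact support in $C\cup C'$. Apply (2.1) on $[e,C]$ with the test form $\varphi\,\mathrm dt\wedge\zeta$, and sum over the facets $e$ of $S$. The terms from the codimension-two faces of $S$ cancel, and $\mathrm db=0$. We obtain
$$\int_Cu_C\,\mathrm d\zeta=\pm\int_{C'}u_{C'}\,\zeta .$$
By Stokes' theorem, (3.3) passes from $C$ to $C'$, with a sign independent of $\varphi$. It therefore holds for $C=\{0\}$.

*The contradiction.* As $\varphi$ is arbitrary, $b$ has integral $\pm2^q$ over $\Sigma_t=\{t\}\times t\partial S\times\{0\}$ for almost every $t$. The measure of $\Sigma_t$ is comparable to $t^{q-1}$. On the union $\Sigma$ of the $q$-dimensional faces $[e,\{0\}]$, Hölder's inequality gives
$$\int_\Sigma|b|^p\gtrsim\int_0^1t^{-(q-1)(p-1)}\,\mathrm dt=\infty,$$
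because $q\ge p'$ means $(q-1)(p-1)\ge1$. This contradicts $b\in W^{q-1}(\overline X)$. ∎

**Remark 3.8.** For $p=2$ and $n\ge6$, the example also applies to the closure of the smooth mixed-dimensional forms in the graph norm. Indeed, logarithmic cutoffs $f_\epsilon(t)$ vanishing near $t=0$ satisfy $\int|\dot f_\epsilon|^2t^{n-5}\,\mathrm dt\to0$, so $f_\epsilon\mathfrak a\to\mathfrak a$ in that norm. For $n=5$ we claim the result only for the space defined by traces.

## 4 Application: The Hodge-Laplacian

Let $p=2$, with the inner product that sums the $L^2$ products over all nodes. Let $\mathfrak H^k$ be the orthogonal complement of $\mathfrak dH\mathfrak L^{k-1}$ in $\ker\mathfrak d$. The mixed Hodge-Laplace problem asks for $(\mathfrak b,\mathfrak a,\mathfrak h)\in H\mathfrak L^{k-1}\times H\mathfrak L^k\times\mathfrak H^k$ such that
$$(\mathfrak b,\mathfrak b')=(\mathfrak a,\mathfrak{db}'),\qquad(\mathfrak{db},\mathfrak a')+(\mathfrak{da},\mathfrak{da}')+(\mathfrak h,\mathfrak a')=(\mathfrak f,\mathfrak a'),\qquad\mathfrak a\perp\mathfrak H^k,$$
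for all $\mathfrak b'\in H\mathfrak L^{k-1}$ and $\mathfrak a'\in H\mathfrak L^k$.

**Corollary 4.1.** For every $n$, this problem is well-posed and $\mathfrak H^k\cong\mathcal H^k(\mathfrak N)$. For an open forest on a contractible domain and $k\ge1$, the constraint and the multiplier $\mathfrak h$ can be omitted under the hypotheses of Theorem 3.5. For every $n\ge5$, there is such a forest for which they cannot.

*Proof.* The operator $\mathfrak d$ is closed, since (2.1) passes to $L^2$ limits and the jump is bounded in $L^2$. By Theorem 3.4, its range has finite codimension in its kernel, and is therefore closed. The mixed problem is well-posed for every Hilbert complex with closed ranges [1, Theorem 3.1].

The statements on $\mathfrak H^k$ follow from Theorems 3.4, 3.5 and 3.7. In the last case, any nonzero $\mathfrak a\in\mathfrak H^2$, with $\mathfrak b=0$, solves the unconstrained homogeneous problem. ∎

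## 5 Conclusions

For tame geometries, the cohomology theorem of [4] extends to dimension four and no further. In higher dimensions, additional classes can arise at exterior points that are not corner points, and the finite complex $\mathfrak N$ accounts for all of them. Requiring integrable traces on the exterior boundary removes these classes in every dimension. We have not treated geometries without a compatible bi-Lipschitz triangulation.

## References

1. Arnold, D.N., Falk, R.S., Winther, R.: Finite element exterior calculus: from Hodge theory to numerical stability. Bull. Amer. Math. Soc. **47**, 281–354 (2010)
2. Barannikov, S.A.: The framed Morse complex and its invariants. Adv. Soviet Math. **21**, 93–115 (1994)
3. Berchenko-Kogan, Y., Gawlik, E.S.: Blow-up Whitney forms, shadow forms, and Poisson processes. arXiv:2402.03198
4. Boon, W.M., Nordbotten, J.M., Vatne, J.E.: Functional analysis and exterior calculus on mixed-dimensional geometries. Ann. Mat. Pura Appl. **200**, 757–789 (2021); arXiv:1710.00556
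5. Brasselet, J.-P., Goresky, M., MacPherson, R.: Simplicial differential forms with poles. Amer. J. Math. **113**, 1019–1052 (1991)
6. Budiša, A., Boon, W.M., Hu, X.: Mixed-dimensional auxiliary space preconditioners. arXiv:1910.04704
7. Chataur, D., Saralegi-Aranguren, M., Tanré, D.: Blown-up intersection cohomology. arXiv:1701.00684
8. Cheeger, J.: On the Hodge theory of Riemannian pseudomanifolds. Proc. Sympos. Pure Math. **36**, 91–146 (1980)
9. Hatcher, A.: Algebraic Topology. Cambridge University Press (2002)
10. Holmen, D.F., Nordbotten, J.M., Vatne, J.E.: An abstract tool for comparing mixed- and equidimensional modeling. ESAIM Math. Model. Numer. Anal. **59**, 2491–2514 (2025)
11. Holmen, D.F., Nordbotten, J.M., Vatne, J.E.: Approximation properties of double complexes. arXiv:2604.13982
12. Licht, M.W.: Complexes of discrete distributional differential forms and their homology theory. Found. Comput. Math. **17**, 1085–1122 (2017)
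13. Munkres, J.R.: Elements of Algebraic Topology. Addison-Wesley (1984)
14. Whitney, H.: Geometric Integration Theory. Princeton University Press (1957)
15. Youssin, B.: $L^p$ cohomology of cones and horns. J. Differential Geom. **39**, 559–603 (1994)

## Appendix A: Proof of Proposition 3.3

The proof uses Lemmas A.1 and A.2 below. By Lemma A.2, the second assertion follows from the first for $L$. We prove the first by induction on $\dim K$, the empty complex being trivial.

Enumerate the simplices $\sigma_1,\dots,\sigma_M$ of $K$ by nondecreasing dimension, and put
$$E_s=D\cup\{\sigma_1,\dots,\sigma_s\},\qquad V_s=\{x\in K\setminus D:\ r_{\sigma_l}(x)>\tfrac14\text{ for }l\le s\}.$$
Since $r_\sigma=0$ on $\sigma^\circ$, the set $V_s$ avoids $E_s$, and $V_M=\emptyset$. Let
$$N_s=B(K,E_s)|_{V_s}\cap W(V_s).$$
We show by descending induction on $s$ that $N_s\subset W(V_s)$ is an equivalence. The case $s=0$ is the claim. Assume it for $s$, and write $\sigma=\sigma_s$, with link $L$, and $r=r_\sigma$.

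*Step A: the geometry.* On a barycentric simplex with vertex $\sigma$, telescoping gives
$$t:=\sum_{\rho\ge\sigma}\lambda_\rho=\prod_{\sigma'<\sigma}r_{\sigma'} .$$
On $V_{s-1}$ this is at least $4^{-\dim\sigma}$. Hence $r$ is continuous on $V_{s-1}$ with bounded gradient, and by induction all these sets are open.

To a point with $\lambda_\sigma>0$, associate two points. The first is $y\in\sigma^\circ$, with coordinates $\lambda_{\sigma'}$ for $\sigma'<\sigma$ and coordinate $t$ at $\sigma$. The second is the point of the cone over $L$ with coordinates $\lambda_\rho/t$ for $\rho\ge\sigma$, whose radius is $r$. As $t$ is bounded below, this gives bi-Lipschitz identifications, respecting faces and omitting exterior points,
$$U:=V_{s-1}\cap\{r<\tfrac12\}\cong Q\times cL,\qquad U\cap V_s\cong Q\times(\tfrac14,\tfrac12)\times L,$$
where $Q=\{y\in\sigma^\circ:r_{\sigma'}>\frac14\text{ for all }\sigma'<\sigma\}$. The $r_{\sigma'}$ with $\sigma'<\sigma$ depend only on $y$. Those with $\sigma'>\sigma$ are the corresponding functions of $L$. Also, $V_{s-1}=U\cup V_s$.

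The set $Q$ is a union of cubes $(\frac14,1]^{\dim\sigma}$, one for each maximal chain of $\sigma$, around the common corner $(1,\dots,1)$. It is thus an open cone over a combinatorial sphere, and is bi-Lipschitz to an open cube.

*Step B: the local models.* Let $B(Q)$ be the span of the products of factors $1$, $\chi_{\sigma'}$ or $\mathrm d\chi_{\sigma'}$ over all $\sigma'<\sigma$. It is a direct sum, indexed by chains, of tensor powers of the acyclic complex spanned by $\chi$ and $\mathrm d\chi$. The empty chain contributes the constants, so $\mathbb R\subset B(Q)$ is a homotopy equivalence.

Put $R=\tau N(L)$ if $\sigma\in D$, and $R=\mathbb R$ otherwise. Lemmas 2.4(a), 2.5 and A.2 and the induction hypothesis for $L$ show that
$$B(Q)\otimes R\subset W(U),\qquad B(Q)\otimes N(L)\subset W(U\cap V_s)$$
are equivalences.

*Step C: the decomposition.* The generators without a factor $\chi_\sigma$ are the same for $E_{s-1}$ and $E_s$, and they vanish on $U$. Let $N'$ be the part of their span that lies in $W(V_s)$, or equivalently in $W(V_{s-1})$.

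The generators with the factor $\chi_\sigma$ span $\chi_\sigma\,B(Q)\otimes B(L,D_L)$ if $\sigma$ belongs to the subcomplex under consideration, and $\chi_\sigma B(Q)$ otherwise. Restricting to $U$ or to $U\cap V_s$, where $\chi_\sigma=1$, and applying Fubini's theorem, we obtain
$$N_{s-1}=N'\oplus\chi_\sigma\bigl(B(Q)\otimes R\bigr),\qquad N_s=N'\oplus\chi_\sigma\bigl(B(Q)\otimes N(L)\bigr).$$

*Step D: gluing.* By Step C, restrictions and differences give a commutative diagram with exact rows:
$$\begin{array}{ccccccccc}
0&\to&N_{s-1}&\to&(B(Q)\otimes R)\oplus N_s&\to&B(Q)\otimes N(L)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&W(V_{s-1})&\to&W(U)\oplus W(V_s)&\to&W(U\cap V_s)&\to&0.
\end{array}$$
The top row has the section $c\mapsto(0,-\chi_\sigma c)$. The bottom row has the section $c\mapsto(f(r)c,(f(r)-1)c)$, where $f$ is smooth, zero near $\frac14$ and one near $\frac12$. Both sections and their commutators with $\mathrm d$ are filtered. The middle and right vertical arrows are equivalences, so Lemma A.1 completes the induction. ∎

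**Lemma A.1.** Consider a filtered map between two short exact sequences $0\to A_1\to A_2\xrightarrow{\pi}A_3\to0$ of filtered cochain maps, in which $A_1$ carries the induced seminorms. Suppose each $\pi$ has a filtered section $\kappa$ such that $\mathrm d\kappa-\kappa\mathrm d$ is filtered. If the map is an equivalence on $A_2$ and $A_3$, then it is an equivalence on $A_1$.

*Proof.* A map is an equivalence if and only if its mapping cone has a filtered contraction. The usual formulas for this involve only compositions of the maps and homotopies, so no bound on $\mathrm d$ is needed.

The mapping cones form a sequence of the same type. We may thus assume that $A_2$ and $A_3$ have filtered contractions $h_2$ and $h_3$, and must contract $A_1$. The map
$$\kappa'=\mathrm d\kappa h_3+\kappa h_3\mathrm d=\kappa+(\mathrm d\kappa-\kappa\mathrm d)h_3$$
is a filtered cochain section of $\pi$. Then $(1-\kappa'\pi)h_2$ is a filtered contraction of $A_1$. ∎

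**Lemma A.2.** If $N(L)\subset W(L)$ is an equivalence and the apex of $cL$ is exterior, then $\tau N(L)\subset W(cL)$ is an equivalence.

*Proof.* We scale the radius to $(0,1)$ and write $N=N(L)$. For a $k$-form $a=\alpha+\mathrm dr\wedge\beta$, the $p$-th power of its norm on the cones over faces of dimension at most $d$ is comparable to
$$\sum_{l\le d}\int_0^1\Bigl(r^{\,l-pk}\|\alpha\|_l^p+r^{\,l-p(k-1)}\|\beta\|_l^p\Bigr)\mathrm dr. \tag{A.1}$$
The cumulative seminorms may be used here because $r^l$ decreases with $l$.

*Step A: reduction to finite dimensions.* A filtered operator $A$ of degree $0$ or $-1$ extends to the $L^p$ closure of $W(L)$. By (2.2), this closure contains almost every slice of $a$. Set
$$Aa=A\alpha+(-1)^{\deg A}\mathrm dr\wedge A\beta .$$
By (A.1) this operator is filtered, since lowering the degree only decreases the weights. By (2.2), cochain maps and homotopy identities carry over to $W(cL)$. Hence $W(cL)$ is equivalent to its subcomplex $W_N$ of forms with slices in $N$.

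*Step B: normal form.* Let $\ell(e)$ be the least dimension of a face on which $e\in N$ is nonzero. The sets $\{\ell\ge l\}$ are subcomplexes. A finite-dimensional filtered complex over a field has a homogeneous basis, adapted to the filtration, that splits it into single closed elements $e$ and pairs $e$, $e'=\mathrm de$ [2]. In a pair, $\ell(e')\ge\ell(e)$.

For a basis element, put $\gamma(e)=\ell(e)+1-p\deg e$. Let $L_\gamma=L^p((0,1),r^{\gamma-1}\mathrm dr)$. Write
$$a=\sum_e\bigl(f_e\,e+g_e\,\mathrm dr\wedge e\bigr).$$
Then (A.1) is comparable to the sum of the $p$-th powers of the $L_{\gamma(e)}$ norms of $f_e$ and $g_e$, over $\ell(e)\le d$. The complex $\tau N$ is spanned by those $e$ with $\gamma(e)>0$ for which $\mathrm de=0$ or $\gamma(\mathrm de)>0$. We may treat each single element and each pair separately.

If $\ell(e')=\ell(e)$, then $e'\mapsto e$ is a filtered contraction of the pair, and by Step A also of the corresponding part of $W_N$. In this case $\tau N$ contains both elements or neither, so the pair can be discarded. For the remaining pairs, $\gamma(e)<\gamma(e')+p$.

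*Step C: radial integration.* Fix $\varphi\in C_c^\infty(0,1)$ with integral one, and put
$$Pf=\int\varphi f,\qquad I_0g=\int_0^rg,\qquad I_1g=\int\varphi(s)\int_s^rg(u)\,\mathrm du\,\mathrm ds .$$
By Hardy's inequalities, $I_1$ is bounded on $L_\gamma$ for $\gamma>0$, and $I_0$ is bounded on $L_\gamma$ for $\gamma<p$. In the latter case $L_\gamma\subset L^1$. Define
$$ha=\sum_{e\in\tau N}(I_1g_e)\,e+\sum_{e\notin\tau N}(I_0g_e)\,e .$$
If $e\notin\tau N$, then $\gamma(e)\le0$ or $\gamma(\mathrm de)\le0$, and in either case $\gamma(e)<p$. So $h$ is filtered.

Let $a\in W_N$ and $e\notin\tau N$. The coefficient of $\mathrm dr\wedge e$ in $\mathrm da$ is $\dot f_e$, or $\dot f_e-g_{e_0}$ if $e=\mathrm de_0$. In the second case $e_0\notin\tau N$, so $g_{e_0}\in L^1$. Thus $\dot f_e\in L^1$. Moreover, $f_e$ lies in some $L_\gamma$ with $\gamma\le0$, because it is the coefficient of $e$ in $a$ and of $\mathrm de$ in $\mathrm da$. Therefore $f_e(0)=0$ and $I_0\dot f_e=f_e$. For $e\in\tau N$, we have $I_1\dot f_e=f_e-Pf_e$.

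Substituting these identities, the operator $1-\mathrm dh-h\mathrm d$ acts on a single element or a pair as follows.

* If all its basis elements lie in $\tau N$, it gives $\sum_e(Pf_e)\,e$.
* If none does, it gives $0$.
* For a pair with $e\notin\tau N$ and $e'\in\tau N$, it gives $P(f_{e'}-I_0g_e)\,e'$.

No other case occurs, since $\tau N$ is a subcomplex. These identities also show that $\mathrm dha\in L^p$, so $ha\in W_N$. The resulting map is a projection onto $\tau N$. It is filtered, in the last case because $\ell(e)\le\ell(e')$. ∎

## Appendix B: Proof of Lemma 3.1

Order the vertices of $T$ with those of $T_D$ first. This orders every simplex of every $K_i$. For a $j$-cochain $u$ we use the cap product
$$[v_0,\dots,v_d]\frown u=u(v_0,\dots,v_j)\,[v_j,\dots,v_d],\qquad\partial(c\frown u)=(-1)^j(\partial c\frown u-c\frown\mathrm du).$$
For $\mathfrak u\in\mathfrak C^k$, put $m=n-k$ and
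$$\Phi\mathfrak u=\sum_i(-1)^{md_i}\,\phi_{i*}\bigl([K_i]\frown u^i\bigr)\in C_m(T,T_D),$$
where $[K_i]$ is the fundamental chain. Modulo chains in $D_l$, we have $\partial[K_l]=\sum\varepsilon(\psi)\psi_*[K_i]$, summed over the facets. Together with $\phi_l\psi=\phi_i$ and (3.1), this gives
$$\partial\Phi\mathfrak u=(-1)^{m-1}\Phi\mathfrak{du}.$$

Let $T^d=T_D\cup\bigcup_{d_i\le d}\phi_i(K_i)$. The map $\Phi$ sends the subcomplex with $d_i\le d$ into $C_\bullet(T^d,T_D)$. Since $\phi_i$ is a bijection from the interior of $K_i$ onto $\Omega_i$,
$$C_\bullet(T^d,T^{d-1})=\bigoplus_{d_i=d}C_\bullet(K_i,\partial K_i).$$
On these quotients, $\Phi$ induces up to sign the Lefschetz isomorphisms $H^j(K_i)\to H_{d-j}(K_i,\partial K_i)$. The five lemma proves the first claim.

For the second, let $T_*$ and $K_{i*}$ be the full subcomplexes spanned by the non-exterior vertices. They are deformation retracts of $Y_N$ and $K_i\setminus D_i$. Suppose $u^i$ vanishes on $D_i$. By fullness and the choice of order, a nonzero term in the cap product has $v_j,\dots,v_d\notin D_i$, and chains in $D_i$ contribute zero. The same formula therefore defines a chain map, up to sign, from $\mathring{\mathfrak C}$ to $C_\bullet(T_*)$.

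On the quotients, this map induces
$$H^j(K_i,D_i)\to H_{d-j}(K_{i*},K_{i*}\cap\partial K_i).$$
The boundary $\partial K_i$ is the union of regular neighborhoods $A$ of $D_i$ and $A'$ of $K_{i*}\cap\partial K_i$, which meet along their common boundary. Also, $K_{i*}\subset K_i$ is a homotopy equivalence, because $D_i\subset\partial K_i$. The map is thus the duality isomorphism $H^j(K_i,A)\to H_{d-j}(K_i,A')$ of [9, Theorem 3.43]. The five lemma concludes the proof. ∎
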